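\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.2cm,top=2.5cm,bottom=3.5cm]{geometry}
\usepackage[unicode]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Elementary proofs of the estimates for $d_{2,1}$ and $d_{3,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d_{n,n-1}(K)$ denote the density of the thinnest lattice of translates of a convex body $K\subset\R^n$ that meets every hyperplane. We give a short self-contained proof of A.~Aliev's theorem, conjectured by E.~Makai, that $d_{2,1}(K)\leq\frac{\pi\sqrt3}{8}$ and that the extremal bodies are exactly the ellipses. The lattice is written down explicitly in terms of three chords of $K$, and the chords are found by Sas's averaging. No symmetry or smoothness is needed, and neither the Blaschke--Santal\'o nor the Brunn--Minkowski inequality is used. The same lattice yields Aliev's estimate $d_{3,2}(K)\leq\frac{\pi}{4\sqrt3}$ without projection bodies.
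\end{abstract}

\section{Preliminaries}

By a convex body we mean a compact convex set $K\subset\R^n$ with interior points, and $|K|$ stands for its volume.

\begin{definition}
A chord of $K$ is a vector $p-q$ with $p,q\in K$. In particular, if $a$ is a chord, then so is $-a$.
\end{definition}

\begin{definition}
A lattice $\Lambda$ is the set of integer combinations of a basis $v_1,\dots,v_n$ of $\R^n$. We put $d(\Lambda):=|\det(v_1,\dots,v_n)|$.
\end{definition}

\begin{definition}
The set $\Lambda+K$ is called non-separable if it meets every affine hyperplane. We put
$$
d_{n,n-1}(K):=\inf\left\{\frac{|K|}{d(\Lambda)}\ \middle|\ \Lambda+K\text{ is non-separable}\right\}.
$$
This number is an affine invariant of $K$.
\end{definition}

The following criterion is standard, see \cite{Makai,KL}.

\begin{proposition}\label{crit}
$\Lambda+K$ is non-separable if and only if for every linear functional $f$ with $f(\Lambda)=\Z$ there is a chord $a$ of $K$ with $|f(a)|\geq1$.
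\end{proposition}

\begin{proof}
Non-separability means that $f(\Lambda)+f(K)=\R$ for every linear functional $f\neq0$. Here $f(K)$ is a closed interval of positive length, so the condition holds automatically when the group $f(\Lambda)$ is dense in $\R$. Otherwise we can rescale $f$ so that $f(\Lambda)=\Z$, and the condition says that $f(K)$ has length at least $1$.
\end{proof}

\section{Introduction}

L.~Fejes T\'oth and E.~Makai Jr.\ \cite{FM} showed that $d_{2,1}(K)\geq\frac38$, the value for a triangle. The question of the largest value of $d_{2,1}(K)$ was studied by Makai \cite{Makai} and by Makai and Martini \cite{MM}. Their approach goes through the polar body $K^\circ$ and its maximal lattice packing density $\delta_L(K^\circ)$.

\begin{ex}[\cite{FM,Makai}]
A disc $B$ has $d_{2,1}(B)=\frac{\pi\sqrt3}{8}=0.68017\ldots$
\end{ex}

\begin{proposition}[Makai's duality, \cite{Makai}]\label{dual}
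If a convex body $K\subset\R^n$ satisfies $K=-K$, then
$$
d_{n,n-1}(K)=\frac{|K||K^\circ|}{4^n\,\delta_L(K^\circ)}.
$$
\end{proposition}

Estimating the numerator and the denominator separately gives $d_{2,1}(K)\leq0.6910\ldots$, see \cite{MM}. Makai conjectured that ellipses are the only maximizers, and this was proved by Aliev.

\begin{theorem}[Aliev, \cite{Aliev}]\label{main}
Every convex body $K\subset\R^2$ satisfies $d_{2,1}(K)\leq\frac{\pi\sqrt3}{8}$. Equality holds if and only if $K$ is an ellipse.
\end{theorem}

Proposition \ref{dual}, applied to $K^\circ$, turns this into a statement about packings.

\begin{corollary}[\cite{Aliev}]
If $K=-K$ is a planar convex body, then $|K||K^\circ|\leq2\pi\sqrt3\,\delta_L(K)$, and equality characterizes ellipses.
\end{corollary}

The proof in \cite{Aliev} is the only earlier one we know. It passes to symmetric bodies by the Brunn--Minkowski inequality and to smooth ones by approximation. It then compares $|K|$ with $|K^\circ|$, using the affine regular hexagons inscribed in $K^\circ$ and a formula for the area swept by tangent segments, and concludes with the Blaschke--Santal\'o inequality. The extremal bodies are found from the equality cases of both inequalities and the description of planar critical lattices.

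We prove Theorem \ref{main} without these tools and without Proposition \ref{dual}. For three chords $a,b,c$ of $K$ consider the quantity $S=\det(a,b)+\det(b,c)+\det(c,a)$. There are two steps.
\begin{itemize}
\item Along a certain one-parameter family of triples, the mean value of $S$ equals $\frac{6\sqrt3}{\pi}|K|$ (Proposition \ref{mean}).
\item Every triple with $S>0$ gives a non-separable $\Lambda+K$ with $d(\Lambda)\geq\frac49S$ (Lemma \ref{three}).
\end{itemize}

The first step is the averaging by which Sas \cite{Sas} found large inscribed polygons: if $a,b,c$ are the suitably oriented main diagonals of a convex hexagon, then $S$ is four times its area. Our treatment of equality, by a tangency condition and Fourier coefficients, also follows the classical treatment of Sas's theorem, see \cite[Chapter II]{FT}. The second step is an explicit version of the estimate $d_{2,1}(H)\leq\frac9{16}$ for symmetric hexagons $H$. That estimate can also be read off from Proposition \ref{dual}, since $H^\circ$ tiles the plane and $|H||H^\circ|\leq9$ by \cite{MR,BM}. Sas's hexagons have long been used to construct thin lattice coverings, see \cite{FT}. Our contribution is the observation that they also settle Makai's problem, together with the explicit lattice of Lemma \ref{three}, which applies directly to non-symmetric bodies. All these steps are proved below in full.

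Adding a fourth chord, we also recover the second result of \cite{Aliev}, which was obtained there from Petty's projection inequality. For this we quote one textbook fact, that Steiner symmetrizations bring a convex body arbitrarily close to a ball.

\begin{theorem}[Aliev, \cite{Aliev}]\label{space}
Every convex body $K\subset\R^3$ satisfies $d_{3,2}(K)\leq\frac{\pi}{4\sqrt3}$.
\end{theorem}

\section{Calculations}

\begin{notation}
For $a=(a_1,a_2)$, $b=(b_1,b_2)$, $c=(c_1,c_2)$ put
\begin{align*}
S(a,b,c)&:=\det(a,b)+\det(b,c)+\det(c,a)\\
&\phantom{:}=a_2(c_1-b_1)+b_2(a_1-c_1)+c_2(b_1-a_1).
\end{align*}
\end{notation}

Let $K\subset\R^2$ be any convex body. After a similarity we may assume that $(\pm1,0)$ are two points of $K$ at maximal distance. Then $K$ lies in the strip $|x|\leq1$ and meets its boundary only at these two points. Hence $K$ is the region between the graphs of a convex function $g_-$ and a concave function $g_+$, which are continuous on $[-1,1]$ and vanish at $\pm1$.

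\begin{notation}
Following Sas, we parametrize $\partial K$ by the $2\pi$-periodic continuous curve
$$
\gamma(t):=(\cos t,\,y(t)),\qquad
y(t):=\begin{cases}g_+(\cos t),&0\leq t\leq\pi,\\ g_-(\cos t),&\pi\leq t\leq2\pi.\end{cases}
$$
We put $z(t):=y(t)-y(t+\pi)$ and consider the chords
$$
a(t):=\gamma(t)-\gamma(t+\pi)=(2\cos t,\,z(t)),\qquad
b(t):=a(t+\tfrac{2\pi}3),\qquad c(t):=a(t-\tfrac{2\pi}3).
$$
\end{notation}

\begin{proposition}\label{mean}
We have
$$
\frac1{2\pi}\int_0^{2\pi}S(a(t),b(t),c(t))\,dt=\frac{6\sqrt3}{\pi}|K|.
$$
\end{proposition}

\begin{proof}
The substitution $x=\cos t$ gives $\int_0^{2\pi}y(t)\sin t\,dt=\int_{-1}^1(g_+-g_-)\,dx=|K|$, and so $\int_0^{2\pi}z(t)\sin t\,dt=2|K|$. Further,
\begin{equation}\label{diff}
b(t)-c(t)=\left(-2\sqrt3\sin t,\ z(t+\tfrac{2\pi}3)-z(t-\tfrac{2\pi}3)\right).
\end{equation}
Thus the term $a_2(c_1-b_1)$ of $S$ equals $2\sqrt3\,z(t)\sin t$, and its integral is $4\sqrt3|K|$. The other two terms are its shifts by $\pm\frac{2\pi}3$, so the integral of $S$ is $12\sqrt3|K|$.
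\end{proof}

\section{Proof of Theorem 2.1 (inequality part)}

\begin{lemma}\label{three}
Let $a,b,c$ be chords of a convex body $K\subset\R^2$ with $S:=S(a,b,c)>0$. Then there is a lattice $\Lambda$ such that $\Lambda+K$ is non-separable and $d(\Lambda)\geq\frac49S$.
\end{lemma}

\begin{proof}
After a cyclic permutation of the chords, $\det(a,b)>0$. Write $-c=\alpha a+\beta b$ and $m:=\alpha+\beta$, so that $S=(m+1)\det(a,b)$. We may assume that $m\geq1$: otherwise replace $c$ by $-a$, which makes $m=1$ and increases $S$.

Put $\lambda:=1-\frac1m\in[0,1)$, and let $\Lambda$ be generated by the vectors $v,w$ determined by
$$
a=v-\lambda w,\qquad b=w-\lambda v.
$$
By the AM--GM inequality $(m+1)(2m-1)\leq\left(\frac{3m}2\right)^2$, hence
$$
d(\Lambda)=\frac{\det(a,b)}{1-\lambda^2}=\frac{m^2}{(m+1)(2m-1)}\,S\geq\frac49S.
$$

It remains to check the condition of Proposition \ref{crit}. Let $f$ be a linear functional such that $k=f(v)$ and $l=f(w)$ are integers, not both zero. Interchanging the roles of $a$ and $b$ and changing the sign of $f$ if necessary, we may assume that $k\geq|l|$; in particular $k\geq1$.
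\begin{itemize}
\item If $l<k$, then $f(a)=(1-\lambda)k+\lambda(k-l)\geq1$.
\item If $l=k$, then $f(a)=f(b)=\frac km$, so $|f(c)|=k\geq1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (inequality part)]
By Proposition \ref{mean}, some triple of chords has $S\geq\frac{6\sqrt3}{\pi}|K|$. Lemma \ref{three} then gives
\[
d_{2,1}(K)\leq\frac{9|K|}{4S}\leq\frac94\cdot\frac{\pi}{6\sqrt3}=\frac{\pi\sqrt3}{8}.\qedhere
\]
\end{proof}

\section{The equality case}

For completeness we first recall why ellipses attain the bound.

\begin{lemma}[\cite{FM}]\label{disc}
If $K$ is an ellipse, then $d_{2,1}(K)\geq\frac{\pi\sqrt3}8$.
\end{lemma}

\begin{proof}
We may assume that $K$ is the unit disc centered at the origin. Let $\Lambda+K$ be non-separable. After a rotation, $\Lambda$ has a shortest non-zero vector $(r,0)$ with $r>0$. Complete it to a basis of $\Lambda$ by a vector $(s,h)$ with $|s|\leq\frac r2$ and $h>0$. From $r^2\leq s^2+h^2$ we get $r\leq\frac{2h}{\sqrt3}$. The horizontal line at height $\frac h2$ meets $\Lambda+K$, so $h\leq2$. Hence $d(\Lambda)=rh\leq\frac8{\sqrt3}$.
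\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (the equality case)]
Let $K$ be a body with $d_{2,1}(K)=\frac{\pi\sqrt3}8$, placed as in Section 3. By Lemma \ref{three}, no triple of chords has $S>\frac{6\sqrt3}{\pi}|K|$. By Proposition \ref{mean} and continuity, it follows that for \emph{every} $t$ the triple $a(t),b(t),c(t)$ maximizes $S$ among all triples of chords.

Fix $t$ and move one end of the first chord, that is, replace $a(t)$ by $\gamma(\tau)-\gamma(t+\pi)$. Since $S(a,b,c)=\det(a,b-c)+\det(b,c)$, the function $\tau\mapsto\det(\gamma(\tau),b(t)-c(t))$ has a maximum at $\tau=t$. Thus $\det(\gamma'(t),b(t)-c(t))=0$ whenever $y'(t)$ exists. If also $t\notin\pi\Z$, we substitute \eqref{diff}, divide by $\sin t$ and obtain
\begin{equation}\label{ode}
2\sqrt3\,y'(t)=z(t+\tfrac{2\pi}3)-z(t-\tfrac{2\pi}3).
\end{equation}

Convex and concave functions are locally Lipschitz on open intervals, so $y$ is locally Lipschitz outside $\pi\Z$ and \eqref{ode} holds almost everywhere. Both $y$ and the right-hand side of \eqref{ode} are continuous on $\R$. Hence, by integration, $y$ is of class $C^1$ and \eqref{ode} holds everywhere.

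The right-hand side of \eqref{ode} is a signed sum of four shifts of $y$. Therefore the Fourier coefficients of $y$ satisfy
$$
2\sqrt3\,|n|\,|\hat y(n)|\leq4\,|\hat y(n)|,
$$
which forces $\hat y(n)=0$ for $|n|\geq2$. As $y(0)=y(\pi)=0$, we conclude that $y(t)=C\sin t$ for a constant $C$. So $\gamma(t)=(\cos t,C\sin t)$ describes an ellipse. The converse is Lemma \ref{disc}.
\end{proof}

\section{Proof of Theorem 2.2}

\begin{notation}
For $a,b,c,u\in\R^3$ put $\Phi(a,b,c,u):=\det(b-a,c-a,u)$. For a convex body $K\subset\R^3$ let $M(K)>0$ be the maximum of $\Phi$ over all quadruples of chords of $K$. Since $\Phi$ is odd in $u$, this is also the maximum of $|\Phi|$.
\end{notation}

\begin{proof}[Proof of Theorem \ref{space}]
We first show that $d_{3,2}(K)\leq\frac{9|K|}{4M(K)}$. Let $a,b,c,u$ be a maximizing quadruple. After a linear map of determinant $1$ we have $u=(0,0,1)$. Then $M(K)=S(\bar a,\bar b,\bar c)$, where the bar denotes the projection to the first two coordinates. Lemma \ref{three} gives a lattice $\Lambda_0\subset\R^2$ such that $\Lambda_0+\bar K$ is non-separable and $d(\Lambda_0)\geq\frac49M(K)$. Put $\Lambda:=\Lambda_0\times\Z$ and let $f$ be a linear functional with $f(\Lambda)=\Z$. Either $|f(u)|\geq1$, or $f(u)=0$. In the latter case $f$ factors through the projection, so $f(K)=f(\bar K)$ has length at least $1$. By Proposition \ref{crit}, $\Lambda+K$ is non-separable, which proves the claim.

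Next we bound $M(K)$ from below, by the argument that Macbeath \cite{Macbeath} used for inscribed polytopes. Let $K'$ be the Steiner symmetral of $K$ with respect to a plane, which we take to be $\R^2\times\{0\}$. If $\mu(x)$ is the height of the midpoint of the vertical section of $K$ over $x\in\bar K$, then $K'$ consists of the points $(x,h)$ with $(x,\mu(x)\pm h)\in K$. Applying this to both ends of a chord $p$ of $K'$, we get two chords $p^+,p^-$ of $K$ with $\bar p^{\,+}=\bar p^{\,-}=\bar p$ and $p^+_3-p^-_3=2p_3$. A determinant is linear in the row of third coordinates, so any four chords of $K'$ satisfy
$$
2\Phi(a,b,c,u)=\Phi(a^+,b^+,c^+,u^+)-\Phi(a^-,b^-,c^-,u^-)\leq2M(K).
$$
Thus $M(K')\leq M(K)$.

Rescale $K$ so that $|K|=\frac{4\pi}3$. Then there is a sequence of bodies, each obtained from $K$ by finitely many Steiner symmetrizations, which converges to a unit ball $B$ in the Hausdorff metric \cite[Section 10.3]{Schneider}. Since $M$ is continuous in this metric, $M(K)\geq M(B)$. Three horizontal chords of $B$ of length $2$ at mutual angles $\frac{2\pi}3$, together with a vertical chord of length $2$, give $M(B)\geq12\sqrt3$. Therefore
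\[
d_{3,2}(K)\leq\frac94\cdot\frac{4\pi/3}{12\sqrt3}=\frac{\pi}{4\sqrt3}.\qedhere
\]
\end{proof}

\end{document}
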